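\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=purple]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\OGb}{\overline{\mathrm{OG}}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
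\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Torelli theorems for super Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a compact super Riemann surface of genus $g\geq1$ with $2r>0$ Ramond punctures can be recovered from its super period matrix. The super period map is injective if and only if it is an immersion, and this happens exactly for $r\geq 2g+3$. For a general surface the thresholds do not grow with the genus: the map is generically an immersion exactly for $r\geq5$, and generically injective exactly for $r\geq6$ and for $(g,r)=(1,5)$. The proofs use two objects from superconformal topological recursion, namely the Clifford zero modes at the Ramond punctures and the super quadratic Casimir operator.
\end{abstract}

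\maketitle

\tableofcontents

\section{Introduction}

This article solves the \emph{Torelli problem} for super Riemann surfaces with Ramond punctures. We consider its global, infinitesimal and generic forms, and for each of them we find all values of the genus and the number of punctures for which it has a positive answer.

\subsection{Motivation and background}

By Torelli's theorem, a compact Riemann surface is determined by its period matrix. The infinitesimal counterpart goes through quadratic differentials: the codifferential of the period map multiplies two holomorphic one-forms, and Max Noether's theorem says that such products span all quadratic differentials on a non-hyperelliptic curve \cite{ACGH85}.

A general super Riemann surface with even spin structure and no punctures also has a $g\times g$ period matrix \cite{DP89}. All its entries are even, so the period map kills the odd tangent directions and is never an immersion for $g\geq2$. Work on this case has therefore turned to the image of the map, i.e.\ to the super Schottky problem; see \cite{CV19,FKP19} and the recent articles \cite{DN26,She26}.

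The situation changes in the presence of $2r$ Ramond punctures. Witten \cite{Wit15} found that each puncture supplies an odd period, and that the period matrix becomes a graded-symmetric matrix of size $g|r$. It was constructed in the supergravity formulation by D'Hoker and Phong \cite{DP15}. Donagi and Ott studied the locus where it is undefined \cite{DO23}, and used it to build a measure on supermoduli space \cite{DO24}. This matrix has odd entries, so one can ask:
\begin{itemize}
\item Does the super period matrix detect all even and odd deformations of the surface?
\item Does it determine the surface, including its punctures and its spin structure?
\end{itemize}
To our knowledge, no positive answer to either question was known for any $g,r\geq1$.

Our approach comes from the superconformal topological recursion of Aghaei, Kramer, Orantin and Osuga \cite{AKOO25}, who do not consider these questions. We take two ideas from their work. The first is to attach a Clifford zero mode to every Ramond puncture, and to treat the odd holomorphic one-forms as a global constraint that singles out an isotropic half of these modes. The second is their \emph{super quadratic Casimir operator}, which replaces the product of one-forms on a super Riemann surface.

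\subsection{Main results}

Let $g,r\geq1$. We write $\M^\circ_{g,2r}$ for the moduli stack of genus $g$ super Riemann surfaces with $2r$ Ramond punctures whose space of closed holomorphic one-forms has the expected dimension $g|r$. This is the domain of the super period map $\Per$ (Definition~\ref{def:Per}), and it is the whole moduli stack if $r\geq g$. Our first result is a global Torelli theorem with its exact range.

\begin{theorem}\label{thm:intro1}
The following are equivalent:
\begin{enumerate}
\item $\Per$ is injective on the isomorphism classes of points of $\M^\circ_{g,2r}$;
\item $\Per$ is an immersion at every point of $\M^\circ_{g,2r}$;
\item $r\geq 2g+3$.
\end{enumerate}
In this range, the odd periods of the odd one-forms already determine the surface.
\end{theorem}

A version over bases with odd parameters is given in Corollary~\ref{cor:families}. For a general surface, a number of punctures independent of the genus is enough.

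\begin{theorem}\label{thm:intro2}
The map $\Per$ is an immersion at a general point of $\M^\circ_{g,2r}$ if and only if $r\geq5$.
\end{theorem}

\begin{theorem}\label{thm:intro3}
A general point of $\M^\circ_{g,2r}$ is the only point in its fibre of $\Per$ if and only if $r\geq6$ or $(g,r)=(1,5)$.
\end{theorem}

Let us describe the method. We show in Theorem~\ref{thm:variation} that the codifferential of $\Per$ is the super quadratic Casimir operator. The statements on immersions are therefore super analogues of Max Noether's theorem. The zero modes enter through a Lagrangian subspace $\Lambda\subset\C^{2r}$, which we read as a configuration of $2r$ points on a curve in $\P^{r-1}$. For $r\geq 2g+3$, a count of quadrics recovers the curve from these points.

For fixed $r$ and large $g$ this count gives nothing, and we let two punctures collide instead. Their zero modes then pair into an isotropic line, as in the global constraints of \cite{AKOO25}, and the first correction to this limit records the point of collision. Moving that point traces out the whole curve. The remaining difficulty is that another sheet of the period map could escape into the locus where the map is undefined. We exclude this by showing that the collision divisor would then be uniruled.

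Several ingredients are classical. The Lagrangian property is in the spirit of Mumford \cite{Mum71}, and the configurations that arise are the self-associated sets surveyed in \cite{EP00}. The counts of quadrics follow Castelnuovo's method. Once Theorem~\ref{thm:variation} is known, the implication $(3)\Rightarrow(2)$ can also be deduced from a theorem of Castelnuovo and from the work of Bertram, Ein and Lazarsfeld on Gaussian maps \cite{BEL91}; we include direct proofs.

\subsection{Future directions}

The following questions are not settled here.
\begin{itemize}
\item For $r=5$ and $g\geq2$ the period map has a finite degree, greater than one, onto its image. We do not compute this degree.
\item Our counterexamples for $5\leq r\leq 2g+2$ are hyperelliptic. One may expect a better bound in terms of the Clifford index.
\item Theorem~\ref{thm:intro1} leads to a Schottky problem with Ramond punctures, namely to find equations for the image of $\Per$.
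\end{itemize}

\subsection{Outline}

In Section~\ref{sec:periods}, we recall the super period map and dispose of the case $r\leq4$ (Proposition~\ref{prop:few}).

Section~\ref{sec:Casimir} computes the differential of the period map.

Section~\ref{sec:global} proves the positive part of Theorem~\ref{thm:intro1}. As $2g+3=5$ for $g=1$, this also completes the proof of all three theorems in genus one.

In Section~\ref{sec:generic}, we prove Theorems~\ref{thm:intro2} and~\ref{thm:intro3} for $g\geq2$.

Section~\ref{sec:examples} gives two families of examples, which show that (1) and (2) of Theorem~\ref{thm:intro1} both fail for $5\leq r\leq2g+2$.

\subsubsection*{Notation}

\begin{itemize}
\item We work over $\C$, with $g,r\geq1$. A property holds at a \emph{general} point if it holds on a dense Zariski open set.
\item The canonical bundle of a curve $C$ is $K$, and $H^i(L)$ means $H^i(C,L)$. Parity reversal is $\Pi$, and $\P(V)$ is the space of lines in $V$.
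\item The space $\C^{2r}$ has basis $e_j$, coordinates $w_j$ and quadratic form $\sum_j w_j^2$. Its variety of Lagrangian subspaces is $\OG_r$, which has two rational components of dimension $r(r-1)/2$. The quotient by all sign changes of the coordinates is $\OGb_r$.
\item The group of signed permutation matrices is $\mathrm{O}(2r,\Z)$.
\end{itemize}

\section{Super Riemann surfaces and periods}\label{sec:periods}

In this section, we fix conventions and state the problem. The definitions are standard, and we refer to \cite{Wit19,Wit15,FKP23,DO24} for details.

\subsection{Super Riemann surfaces}

\begin{definition}
A \emph{super Riemann surface with Ramond punctures} over a base $T$ is a smooth proper family $\Sigma\to T$ of relative dimension $1|1$, with connected fibres and a distribution $\mc{D}\subset\mc{T}_{\Sigma/T}$ of rank $0|1$. Near every point there must be coordinates $(z\,|\,\theta)$ in which $\mc{D}$ is generated by
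\[
\del_\theta+\theta\del_z\qquad\text{or by}\qquad \del_\theta+z\theta\del_z .
\]
These are called \emph{superconformal} and \emph{Ramond coordinates} respectively. In the second case the divisor $z=0$ is a \emph{Ramond puncture}.
\end{definition}

Over a point, $\Sigma$ is the same as a triple $(C,R,L)$ consisting of a smooth projective curve, a reduced divisor $R=p_1+\dots+p_{2r}$, and a line bundle with an isomorphism
\begin{equation}\label{eq:spin}
L^{2}\cong K(R).
\end{equation}
We have $\deg L=g-1+r$ and $\mc{O}_\Sigma=\mc{O}_C\oplus\Pi L$. The odd coordinate $\theta$ is a local frame of $L$, whose square under \eqref{eq:spin} is $dz$ in superconformal coordinates and $dz/z$ in Ramond coordinates. Rescaling \eqref{eq:spin} does not change the isomorphism class of $\Sigma$.

The moduli stack $\M_{g,2r}$, with unordered punctures, is a smooth Deligne--Mumford superstack \cite{FKP23}. Its tangent space is the first cohomology of the sheaf of superconformal vector fields, namely
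\begin{equation}\label{eq:tangent}
H^1(K^{-1}(-R))\oplus\Pi H^1(L^{-1}),\quad\text{which is dual to}\quad H^0(K^2(R))\oplus\Pi H^0(K\otimes L).
\end{equation}

For a fixed curve $C$, we set
\begin{equation}\label{eq:X}
X_r\coloneqq\big\{(p_1,\dots,p_{2r},L)\in C^{2r}\times\Pic(C)\;\big|\;L^2\cong K(p_1+\dots+p_{2r})\big\},
\end{equation}
where the points may coincide. This is the pullback of the doubling map of the Jacobian along a map from $C^{2r}$ that is surjective on fundamental groups. Hence $X_r$ is a connected finite \'etale cover of $C^{2r}$, and $\M_{g,2r}$ is irreducible.

\subsection{Odd periods and zero modes}

A closed one-form on $\Sigma$ is locally $df$ with $f=a(z)+\theta\lambda(z)$. It therefore amounts to a section $y=da$ of $K$ and a section $\lambda$ of $L$, and the global closed holomorphic one-forms make up the space
\[
\mc{F}=H^0(K)\oplus\Pi H^0(L).
\]
We call $\Sigma$ \emph{good} if $H^1(L)=0$, or equivalently $\dim\mc{F}=g|r$. The good surfaces form an open substack $\M^\circ_{g,2r}$, which is all of $\M_{g,2r}$ for $r\geq g$.

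Over any base, the restriction of a Ramond coordinate $\theta$ to its puncture is unique up to a sign and a translation. A choice of sign is an \emph{orientation} of the puncture. A closed form restricts on the $j$-th puncture to a constant multiple $w_j\,d\theta$, and $w_j$ is its $j$-th \emph{odd period}. Over a point, an orientation is a vector $o_j\in L|_{p_j}$ whose square has residue $1$. The odd periods of $H^0(K)$ vanish, and for sections $\lambda,\mu$ of $L$ we have
\begin{equation}\label{eq:w}
\lambda(p_j)=w_j(\lambda)\,o_j,\qquad w_j(\lambda)w_j(\mu)=\Res_{p_j}\lambda\mu .
\end{equation}

\begin{lemma}\label{lem:Lagrangian}
If $\Sigma$ is good, then $w=(w_1,\dots,w_{2r})$ maps $H^0(L)$ isomorphically onto a Lagrangian subspace $\Lambda\subset\C^{2r}$. No puncture is a base point of $L$, and the map $\varphi_L\colon C\to\P(\Lambda^\vee)$ given by $|L|$ sends $p_j$ to $[w_j|_\Lambda]$.
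\end{lemma}

\begin{proof}
The kernel of $w$ is $H^0(L(-R))=H^1(L)^\vee=0$. The image has dimension $r$, and it is isotropic by \eqref{eq:w} and the residue theorem. If $w_j$ vanished on $\Lambda$, then the non-isotropic vector $e_j$ would lie in $\Lambda^\perp=\Lambda$. The last claim follows from \eqref{eq:w}.
\end{proof}

In the language of \cite{AKOO25}, $\C^{2r}$ is the span of the Clifford zero modes and $\Lambda$ is a maximal anticommuting subspace. What matters for us is that the points $\varphi_L(p_j)$ can be read off from $\Lambda$ alone.

\subsection{Super period map}

A \emph{marking} is a symplectic basis of $H_1(C,\Z)$ together with an ordering and an orientation of the punctures. In a marked family of good surfaces, the closed holomorphic one-forms form a vector bundle of rank $g|r$. The $2g$ contour integrals and the $2r$ odd periods embed it as a Lagrangian subbundle of the trivial bundle $\C^{2g|2r}$ \cite{Wit15,DO24}. The super period matrix is the coordinate of this subbundle in a standard chart of the Lagrangian Grassmannian. We let $\mathfrak{D}$ be the open part of that Grassmannian whose reduced space is $\mathbb{H}_g\times\OG_r$, where $\mathbb{H}_g$ is the Siegel upper half-space.

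\begin{definition}\label{def:Per}
The \emph{super period map} is the resulting morphism
\[
\Per\colon\M^\circ_{g,2r}\longrightarrow\big[\mathfrak{D}\big/\big(\mathrm{Sp}(2g,\Z)\times \mathrm{O}(2r,\Z)\big)\big].
\]
It is an \emph{immersion} at $\Sigma$ if its differential is injective on the tangent space \eqref{eq:tangent}.
\end{definition}

Two points thus have the same image exactly when their polarised Jacobians are isomorphic and their Lagrangians differ by a signed permutation. By the ordinary Torelli theorem, the first condition says that the underlying curves are isomorphic.

\begin{proposition}\label{prop:few}
If $r\leq4$, every non-empty fibre of $\Per$ has positive dimension at each of its points. In particular, $\Per$ is nowhere an immersion, and no fibre is a single point.
\end{proposition}

\begin{proof}
For a fixed curve, the pairs $(R,L)$ have $2r$ moduli if $g\geq2$ and $2r-1$ moduli if $g=1$. For $1\leq r\leq4$ we have $2r-1>r(r-1)/2=\dim\OG_r$.
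\end{proof}

\begin{remark}
Periods do not depend on Neveu--Schwarz punctures, so we leave these out. If $g=0$ or $r=0$, then $\mathfrak{D}$ is purely even, and $\Per$ cannot be an immersion unless there are no odd moduli.
\end{remark}

\section{Super quadratic Casimir and variation of periods}\label{sec:Casimir}

In the ordinary setting, regluing a disc around $x\in C$ by a vector field $\xi$ changes the periods by the bilinear form $(y_1,y_2)\mapsto\Res_x\xi y_1y_2$ on $H^0(K)$. We now derive the super analogue. For related computations, see \cite{DP15} and, without punctures, \cite{CV19}.

\subsection{The differential of the period map}

The super quadratic Casimir operator $\mc{C}$ of \cite{AKOO25} sends the square of a form with components $(y,\lambda)$ to $y\lambda+\theta(y^2+\lambda'\lambda)$ in superconformal coordinates. After polarisation, it is a map
\[
\mc{C}\colon\Sym^2\mc{F}\longrightarrow H^0(K^2(R))\oplus\Pi H^0(K\otimes L)
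\]
from the graded symmetric square. Up to non-zero constants, its three blocks are
\begin{align}
\Sym^2H^0(K)&\to H^0(K^2)\subset H^0(K^2(R)), & y_1\cdot y_2&\mapsto y_1y_2,\label{eq:BB}\\
W\colon\textstyle\bigwedge^2H^0(L)&\to H^0(K\otimes L^2)=H^0(K^2(R)), & \lambda_1\wedge\lambda_2&\mapsto\lambda_1'\lambda_2-\lambda_1\lambda_2',\label{eq:FF}\\
H^0(K)\otimes H^0(L)&\to H^0(K\otimes L), & y\otimes\lambda&\mapsto y\lambda.\label{eq:BF}
\end{align}
The Wronskian $W$ is also known as the Gaussian map of $L$.

\begin{theorem}\label{thm:variation}
At a good surface, the differential of $\Per$ is the transpose of $\mc{C}$, up to a non-zero constant on each block. In particular, $\Per$ is an immersion at $\Sigma$ if and only if $\mc{C}$ is surjective.
\end{theorem}

\begin{proof}
Take superconformal coordinates on a small disc around a point $x\notin R$. Since $C\setminus\{x\}$ is affine, every homogeneous tangent vector is represented by a superconformal vector field on the disc with a pole at $x$. According to its parity, this field is
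\[
v=\xi(z)\del_z+\tfrac12\xi'(z)\theta\del_\theta\qquad\text{or}\qquad v=\chi(z)(\del_\theta-\theta\del_z),
\]
and the duality in \eqref{eq:tangent} is the residue at $x$ of the product with $\xi$ or $\chi$. The deformation reglues the disc by $1+\epsilon v$, where $\epsilon^2=0$ and $\epsilon$ has the parity of $v$.

Let $\omega\in\mc{F}$, with primitive $f=a+\theta\lambda$ on the disc and $y=a'$. An extension of $\omega$ to the deformed surface equals $\omega+\epsilon\dot\omega$ away from $x$. Here $\dot\omega=(\dot y,\dot\lambda)$ is a closed form whose only pole is at $x$, with the same principal part as $\pm d(vf)$. The family is trivial near the punctures and near a set of homology cycles avoiding the disc. So the differential of $\Per$ along $v$ sends $\omega$ to the periods of $\dot\omega$, taken modulo $\mc{F}$.

The two parts of $\C^{2g|2r}/\mc{F}$ are $H^1(C,\C)/H^0(K)=H^0(K)^\vee$ and $\C^{2r}/\Lambda=H^0(L)^\vee$. By the reciprocity law for differentials of the second kind, the periods of $\dot y$ give the functional $y_2\mapsto\pm2\pi i\Res_x(y_2\int\dot y)$. By \eqref{eq:w} and the residue theorem, the odd periods of $\dot\lambda$ give
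\[
\lambda_2\longmapsto\sum_jw_j(\dot\lambda)w_j(\lambda_2)=-\Res_x\dot\lambda\lambda_2 .
\]
For even $v$ we have $vf=\xi y+\theta(\xi\lambda'+\frac12\xi'\lambda)$. Up to constants, the two functionals are then
\[
\Res_x\xi yy_2\qquad\text{and}\qquad\Res_x\big(\xi\lambda'+\tfrac12\xi'\lambda\big)\lambda_2=\tfrac12\Res_x\xi\,(\lambda'\lambda_2-\lambda\lambda_2').
\]
For odd $v$ we have $vf=\chi\lambda-\theta\chi y$, and they are $\Res_x\chi\lambda y_2$ and $\Res_x\chi y\lambda_2$. These are the transposes of \eqref{eq:BB}--\eqref{eq:BF}.
\end{proof}

\subsection{Odd directions}

The odd block is handled by a classical argument going back to Castelnuovo, cf.\ \cite[Chapter~III]{ACGH85}.

\begin{lemma}\label{lem:odd}
If $\Sigma$ is good and $L$ is very ample, then \eqref{eq:BF} is surjective. Hence the differential of $\Per$ is injective on odd tangent vectors.
\end{lemma}

\begin{proof}
Take general points $x_1,\dots,x_{r-2}\in C$. By the general position theorem, $A=L(-\sum x_k)$ is a base-point-free pencil, and $H^1(A)=0$. By the base-point-free pencil trick, the kernel of $H^0(K)\otimes H^0(A)\to H^0(K\otimes A)$ is $H^0(K\otimes A^{-1})=0$. So the image of \eqref{eq:BF} contains $2g$ independent sections that vanish at all $x_k$.

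Since $g\geq1$, some $y\in H^0(K)$ vanishes at none of the $x_k$. The sections in $y\cdot H^0(L)$ take arbitrary values at these points. The image therefore has dimension at least $2g+r-2=h^0(K\otimes L)$.
\end{proof}

\section{Global Torelli theorem}\label{sec:global}

Throughout this section $r\geq2g+3$. Every surface is then good, and $\varphi_L$ embeds $C$ in $\P(\Lambda^\vee)=\P^{r-1}$ as a linearly normal curve of degree $d=r+g-1$. We show that this curve is determined by the $2r$ points of Lemma~\ref{lem:Lagrangian}.

\subsection{Quadrics through the curve}

We write $I_2(Z)$ for the space of quadratic forms vanishing on $Z$. Let $H\cong\P^{r-2}$ be a general hyperplane and $\Gamma=C\cap H$. We use the following facts \cite[Chapter~III]{ACGH85}.
\begin{itemize}
\item As $H$ varies, the monodromy group of $\Gamma$ is the symmetric group $S_d$. Any $r-1$ points of $\Gamma$ are linearly independent.
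\item The restriction $I_2(C)\to I_2(\Gamma)$ to $H$ is surjective, because $C$ is linearly normal.
\item At most $2n+1$ points in linearly general position in $\P^n$ impose independent conditions on quadrics.
\end{itemize}
Both arguments below rest on the identity $L^2(-R)=K$. It implies that the quadrics through the punctures cut out a space of dimension at most $g$ on the curve.

\begin{proposition}\label{prop:unique}
Let $(C,R,L)$ and $(C',R',L')$ be surfaces of genus $g$, with ordered and oriented punctures, that have the same Lagrangian $\Lambda$. Then $C$ and $C'$ have the same image in $\P(\Lambda^\vee)$.
\end{proposition}

\begin{proof}
Identify the curves with their images, so that $p_j=p_j'$, and suppose $C\neq C'$. Restriction to $C'$ gives a map
\begin{equation}\label{eq:restrict}
I_2(C)\longrightarrow H^0(C',L'^2(-R'))=H^0(C',K_{C'})
\end{equation}
of rank at most $g$.

Put $\Gamma'=C'\cap H$. We claim that $\Gamma\sqcup\Gamma'$ is in linearly general position in $H$. By biduality, the dual hypersurfaces of $C$ and $C'$ are distinct. A small loop around a general point of the first acts as a transposition on $\Gamma$ and trivially on $\Gamma'$. Its conjugates in the monodromy group generate $S_d\times1$. By symmetry, the monodromy group of $\Gamma\sqcup\Gamma'$ is $S_d\times S_d$. Both $\Gamma$ and $\Gamma'$ span $H$, so whenever $a+b=r-1$, some set of $a$ points of $\Gamma$ and $b$ points of $\Gamma'$ is independent. By monodromy all such sets are independent, which proves the claim.

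Choose $g+1$ points of $\Gamma'$. Together with $\Gamma$ they form a set of $r+2g\leq2(r-2)+1$ points, and so impose independent conditions on quadrics. Hence the elements of $I_2(\Gamma)$, and therefore those of $I_2(C)$, take arbitrary values at these $g+1$ points of $C'$. This contradicts the bound on the rank of \eqref{eq:restrict}.
\end{proof}

\begin{proposition}\label{prop:rigid}
The normal bundle $\mc{N}$ of $C\subset\P^{r-1}$ satisfies $H^0(\mc{N}(-R))=0$.
\end{proposition}

\begin{proof}
Suppose that $s$ is a non-zero section. Differentiating along $s$ gives a linear map
\begin{equation}\label{eq:derive}
I_2(C)\longrightarrow H^0(L^2(-R))=H^0(K),\qquad Q\longmapsto dQ(s).
\end{equation}
For $x\in\Gamma$ we have $T_xH\cong\mc{N}|_x$ and $s(x)\neq0$, so $s(x)$ defines a line $\ell_x\subset H$ through $x$. No hyperplane of $H$ spanned by $x$ and $r-3$ other points of $\Gamma$ contains $\ell_x$. Indeed, if one of them did, then all of them would by monodromy, whereas their intersection is $\{x\}$.

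Fix $g+1$ points $x_0,\dots,x_g\in\Gamma$ and an index $k$. There are $r-2$ other points in $\Gamma$. Since $r\geq2g+3$, we can cover them by two subsets $S_1$ and $S_2$ of sizes $r-3-g$ and $r-2-g$. Let $H_1$ be spanned by $S_1$ and all the $x_j$. Let $H_2$ be spanned by $S_2$ and the $x_j$ with $j\neq k$. These are hyperplanes of $H$, with $x_k\notin H_2$ and $\ell_{x_k}\not\subset H_1$.

The quadric $H_1\cup H_2$ contains $\Gamma$. It is singular at $x_j$ for $j\neq k$, and its derivative at $x_k$ along $\ell_{x_k}$ is non-zero. Lift it to $Q_k\in I_2(C)$. Then $dQ_k(s)$ vanishes at $x_j$ for $j\neq k$, but not at $x_k$. So \eqref{eq:derive} has rank at least $g+1$, which is impossible.
\end{proof}

\subsection{Reconstruction of the surface}

\begin{theorem}\label{thm:global}
For $r\geq2g+3$, the map $\Per$ is an injective immersion. A surface of genus $g$ is determined up to isomorphism by the $\mathrm{O}(2r,\Z)$-orbit of $\Lambda$.
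\end{theorem}

\begin{proof}
If two surfaces have Lagrangians in the same orbit, we can choose markings for which the Lagrangians are equal. Proposition~\ref{prop:unique} then gives an isomorphism of the curves that matches the punctures and the bundles $L=\mc{O}_C(1)$. So the surfaces are isomorphic.

Odd tangent vectors are covered by Lemma~\ref{lem:odd}. Consider an even first-order deformation along which $\Lambda$ is constant. The sections of $L$ embed it in $\P(\Lambda^\vee)\times\Spec\C[\epsilon]$, and the punctures map to the constant points $[w_j]$. The corresponding section of $\mc{N}$ vanishes on $R$, so it is zero by Proposition~\ref{prop:rigid}. The deformation of $(C,R)$ is thus trivial, i.e.\ its class in $H^1(K^{-1}(-R))$ vanishes.
\end{proof}

\begin{corollary}\label{cor:families}
Let $r\geq2g+3$, and let $\Sigma,\Sigma'$ be marked super Riemann surfaces over the spectrum $T$ of a local Artinian $\C$-superalgebra, with the same period map $T\to\mathfrak{D}$. Assume that the polarised Jacobian of the closed fibre has no automorphisms other than $\pm1$. Then $\Sigma\cong\Sigma'$ over $T$.
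\end{corollary}

\begin{proof}
Proposition~\ref{prop:unique} gives an isomorphism of the closed fibres that induces the identity on $\Lambda$. By \eqref{eq:w}, it respects the ordering and the orientations. It respects the homology bases up to an automorphism of the polarised Jacobian, hence up to sign. If the sign is negative, we reverse the homology basis and all orientations of $\Sigma'$, which does not change its period map, and we compose the isomorphism with $-1$ on $L$. Now $\Sigma$ and $\Sigma'$ are deformations of the same marked surface. Their classifying maps agree after composition with an immersion, so they agree.
\end{proof}

\section{Generic Torelli theorem}\label{sec:generic}

In this section $g\geq2$ and $r\geq5$. The ordinary period matrix determines the curve, so we fix a general curve $C$ and move the punctures on it. The group $G=\Aut(C)$ is trivial for $g\geq3$, and is generated by the hyperelliptic involution for $g=2$. It acts on the smooth projective variety $X_r$ of \eqref{eq:X}. The Lagrangian, taken up to signs, defines a $G$-invariant rational map
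\[
\Phi_r\colon X_r\dashrightarrow\OGb_r .
\]

\subsection{Two preliminary lemmas}

\begin{lemma}\label{lem:ample}
There is a closed subset $B_r\subset X_r$ of codimension at least $r-4$, outside of which $H^1(L)=0$ and $L$ is very ample.
\end{lemma}

\begin{proof}
Let $B_r$ be the locus where $H^1(L(-E))\neq0$ for some effective divisor $E$ of degree two. Outside $B_r$ the two conclusions hold. On $B_r$ we have $K\otimes L^{-1}(E)\cong\mc{O}(Z)$ with $Z$ effective of degree $g+1-r$, and so
\[
\mc{O}(2Z+R-2E)\cong K .
\]
For fixed integers $m_k$, the locus in $\mc{M}_{g,n}$ where $\mc{O}(\sum m_kx_k)\cong K$ has dimension at most $2g-2+n$; this is the dimension formula for strata of differentials, see \cite{FP18}. Apply it to each pattern of coincidences among the $g+r+3$ points of $Z$, $R$ and $E$. The tuples $(C,Z,R,E)$ then form a family of dimension at most $3g+r+1$. Its fibre over a general $C$ has dimension at most $r+4$, while $\dim X_r=2r$.
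\end{proof}

\begin{lemma}\label{lem:uniruled}
For $n\geq2$, a variety with a generically finite dominant map to $C^n/G$ is not uniruled.
\end{lemma}

\begin{proof}
It suffices to find a non-zero bicanonical form on a smooth projective model of $C^n/G$. Take $(y\boxtimes\dots\boxtimes y)^{\otimes2}$ with $0\neq y\in H^0(K)$, which is $G$-invariant. If $G\neq1$, blow up its finitely many fixed points. The quotient of the blow-up is smooth. The form vanishes to order $2(n-1)\geq2$ along the exceptional divisors, so it descends to a regular form.
\end{proof}

\subsection{Ten punctures}

The tangent space of $X_r$ at a point with distinct punctures is the annihilator of $H^0(K^2)$ in $H^1(K^{-1}(-R))$. By Theorem~\ref{thm:variation}, the differential of $\Lambda$ along $X_r$ at a good point is the transpose of
\begin{equation}\label{eq:WR}
W_R\colon\textstyle\bigwedge^2H^0(L)\longrightarrow H^0\big((K\otimes L^2)|_R\big)\cong\C^{2r},\qquad\alpha\longmapsto W(\alpha)|_R .
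\end{equation}
For $r=5$ both sides have dimension ten.

\begin{lemma}\label{lem:genus2}
For $g=2$ and $r=5$, there is a surface for which $W_R$ is an isomorphism.
\end{lemma}

\begin{proof}
Take general points $a,b\in C$, and put $M=K(a+b)$ and $L=K\otimes M$. We will choose $R$ in the base-point-free system $|L^2\otimes K^{-1}|\cong\P^8$. A divisor $E$ of degree two fails to impose two conditions on $|M|$ only if $M(-E)\cong K$, i.e.\ if $E=a+b$. So $|M|$ immerses $C$ as a plane quartic, and identifies only $a$ and $b$.

Let $x$ be a function of degree two with simple poles. Choose a basis $1,x,u$ of $H^0(M)$, so that $1,x,x^2,u,xu$ is a basis of $H^0(L)$. With $u'=du/dx$, the image of $W$ is spanned by $dx$ times the functions
\[
1,\ x,\ x^2,\ u,\ xu,\ u^2,\qquad u',\ xu',\ x^2u',\ x^3u'-x^2u .
\]
At the six Weierstrass points, $x$ and $u$ are regular and $u'$ has a pole. In a linear relation among these ten functions, the coefficient of $u'$ is therefore a polynomial of degree at most three with six roots, so it is zero. What remains is a conic containing the quartic, which is also zero. Thus $W$ is injective.

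For $Z\in|K^2|\cong\P^2$, let $\rho(Z)$ be the codimension of the space of those $\alpha$ for which $W(\alpha)$ vanishes on $Z$. The divisor $Z$ is a sum of two fibres of $x$. Let $Z'$ be obtained from $Z$ by lowering by one the multiplicity of each Weierstrass point that occurs in it. The image of $W$ contains $dx\cdot\Sym^2H^0(M)$, and $dx$ has simple zeros exactly at the Weierstrass points. Hence $\rho(Z)$ is at least the number of conditions that $Z'$ imposes on conics. This gives three estimates.
\begin{itemize}
\item For general $Z$, the image of $Z'$ consists of four points. They are not collinear, as $M\not\cong K^2$. So $\rho(Z)=4$.
\item Suppose that $Z$ does not contain $a+b$, and is not supported on two distinct Weierstrass points. Then $Z'$ has degree at least three and is embedded in the plane, so $\rho(Z)\geq3$.
\item In the finitely many other cases, $Z'$ contains two points with distinct images, so $\rho(Z)\geq2$.
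\end{itemize}
The pairs $([\alpha],Z)\in\P^9\times\P^2$ with $\dv W(\alpha)\geq Z$ therefore form a variety of dimension at most $\max(2+5,\,1+6,\,7)=7$. So a general $R\in\P^8$ is reduced and is not of the form $\dv W(\alpha)-Z$. For such an $R$, the map $W_R$ is injective.
\end{proof}

\begin{proposition}\label{prop:ten}
For every $g\geq2$, the map $\Phi_5$ is generically finite and dominant.
\end{proposition}

\begin{proof}
Source and target are irreducible of dimension ten. By openness and the irreducibility of $\M_{g,10}$, it is enough to find one good surface of genus $g$ for which $W_R$ is an isomorphism. Let $(C_1,R,L)$ be as in Lemma~\ref{lem:genus2}. If $g>2$, take a curve $C_2$ of genus $g-2$ with a theta characteristic $\vartheta$ such that $H^0(\vartheta)=0$, and attach it to $C_1$ at a point $q\notin R$. Smooth the nodal curve over a disc with regular total space, and extend the punctures to sections.

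Let $\omega$ be the relative dualising sheaf. The bundle $\omega(R+C_1)$ restricts to $K_{C_1}(R)$ and $K_{C_2}(2q)$. Since the central fibre is of compact type, this bundle has, over a smaller disc, a square root $\mc{L}$ that restricts to $L$ and $\vartheta(q)$. Evaluation at $q$ is an isomorphism on $H^0(\vartheta(q))$. So the sections of $\mc{L}$ on the central fibre restrict isomorphically onto $H^0(C_1,L)$, and $H^1$ vanishes by Riemann--Roch. These sections therefore extend to the nearby fibres, which are good. The determinant of \eqref{eq:WR} varies continuously, so it is non-zero on these fibres.
\end{proof}

\subsection{Collision of two punctures}

Let $r\geq6$, and let $D_{jk}\subset X_r$ be the divisor $p_j=p_k$. We put $D=D_{12}$. It is irreducible, because of the isomorphism
\[
C\times X_{r-1}\xrightarrow{\ \sim\ }D,\qquad\big(x,(p_3,\dots,p_{2r},L')\big)\longmapsto\big(x,x,p_3,\dots,p_{2r},L'(x)\big).
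\]
We write $\Lambda'\subset\C^{2r-2}$ for the Lagrangian of $(p_3,\dots,p_{2r},L')$.

Given $\Lambda\in\OG_r$, project $\Lambda\cap\{w_1=0\}$ to the last $2r-2$ coordinates. This projection is injective, as $e_2\notin\Lambda$. Call its image $\Lambda^\flat$, and regard $w_2$ as a linear form on it. Where this form is non-zero, we set
\[
\Psi(\Lambda)\coloneqq\big(\Lambda^\flat,\,[w_2]\in\P(\Lambda^{\flat\vee})\big).
\]
This defines a rational map from $\OG_r$ to a projective bundle over a Grassmannian, and it commutes with sign changes. Finally, let $\Bbbk\subset\C(X_r)^G$ be the function field of the image of $\Phi_r$.

\begin{lemma}\label{lem:collision}
As we approach a general point of $D$, the following hold for a suitable choice of orientations:
\begin{enumerate}
\item $\Lambda$ tends to $\C(e_1+ie_2)\oplus\Lambda'$;
\item $\Psi(\Lambda)$ tends to $(\Lambda',\varphi_{L'}(x))$.
\end{enumerate}
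Moreover, some element of $\Bbbk$ has a simple zero along $D$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ample} we have $H^1(L')=0$. So the spaces $H^0(L)$ form a vector bundle of rank $r$ near our point, and $x$ is not a base point of $L'(x)$. Let $z$ be a coordinate near $x$, and put $z_j=z(p_j)$. Then $t=z_1-z_2$ is a local equation of $D$. Choose a local frame $\nu$ of $L$ with
\[
\nu^2=\frac{dz}{(z-z_1)(z-z_2)},
\]
and take the orientations $o_1=\sqrt t\,\nu(p_1)$ and $o_2=-i\sqrt t\,\nu(p_2)$. Choose a holomorphically varying basis of $H^0(L)$ that has the local form
\[
\lambda_0=f_0\nu\ \text{ with }f_0(z_1)=1,\qquad\lambda_k=(z-z_1)f_k\nu\quad(1\leq k\leq r-1).
\]
At $t=0$, the $\lambda_k$ with $k\geq1$ are a basis of $H^0(L')$, and the $f_k(x)$ are their values at $x$ in a frame of $L'$. The odd periods are
\begin{align*}
w(\sqrt t\,\lambda_0)&=(1,\,i,\,0,\dots,0)+O(\sqrt t),\\
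w(\lambda_k)&=\big(0,\,-i\sqrt t\,f_k(z_2),\,w_3(\lambda_k),\dots,w_{2r}(\lambda_k)\big).
\end{align*}
This proves (1) and (2).

Choose $J\subset\{3,\dots,2r\}$ such that $(w_j)_{j\in J}$ are coordinates on $\Lambda'$, and fix $j_0\in J$. For small $t$, there is a vector $\lambda\in\Lambda$, unique up to scale, on which $w_1$ and all $w_j$ with $j\in J\setminus\{j_0\}$ vanish. The ratio $w_2(\lambda)^2/w_{j_0}(\lambda)^2$ is a rational function of $\Lambda$ that is invariant under signs, so it lies in $\Bbbk$. By the formula above, it is $t$ times a regular function. On $D$, that function is a non-zero multiple of $\lambda(x)^2$, where $\lambda$ is now a non-zero section of $L'$ that does not depend on $x$. It is thus non-zero for general $x$.
\end{proof}

\begin{proposition}\label{prop:residue}
The map $\Phi_r$ is generically finite for every $r\geq5$. For $r\geq6$, the restriction $v_0$ of the valuation $\mathrm{ord}_D$ to $\Bbbk$ has value group $\Z$ and residue field $\C(D)^G$.
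\end{proposition}

\begin{proof}
We use induction on $r$, starting from Proposition~\ref{prop:ten}. Let $r\geq6$. The value group is $\Z$ by Lemma~\ref{lem:collision}, and the residue field is contained in $\C(D)^G$. By part (2) of that lemma, the residue field contains the function field of the image of the rational map
\begin{equation}\label{eq:boundarymap}
D=C\times X_{r-1}\ni(x,\xi)\longmapsto\big(\Lambda',\varphi_{L'}(x)\big)\ \text{ modulo signs}.
\end{equation}
We show that the general fibres of \eqref{eq:boundarymap} are $G$-orbits.

By induction and Lemma~\ref{lem:ample}, there is a dense $G$-invariant open set $U\subset X_{r-1}$ on which the punctures are distinct, $L'$ is very ample with $H^1(L')=0$, and $\Phi_{r-1}$ has finite fibres. Fix $\xi\in U$ with orientations, and let $\Lambda'$ be its Lagrangian. Only finitely many oriented points $\xi^*$ of $U$ have Lagrangian $\Lambda'$. Each of them gives an embedding $\varphi^*\colon C\to\P(\Lambda'^\vee)$ that sends its $j$-th puncture to $[w_j]$. For general $x$, the point $\varphi_{L'}(x)$ lies on $\varphi^*(C)$ only if $\varphi^*(C)=\varphi_{L'}(C)$. In that case $(\varphi^*)^{-1}\circ\varphi_{L'}$ is an element of $G$. It carries $\xi$ to $\xi^*$, and $x$ to the point with the same image.

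Hence the residue field is $\C(D)^G$, which has transcendence degree $2r-1$. As $v_0$ is non-trivial, $\Bbbk$ has transcendence degree $2r$. So $\Phi_r$ is generically finite.
\end{proof}

\subsection{The degree of the period map}

It remains to rule out further sheets over the image of $D$. In particular, we must rule out sheets that run into the indeterminacy locus of $\Phi_r$. We use a theorem of Abhyankar \cite{Abh56}, see also \cite[Section~VI.1]{Kol96}: if a divisorial valuation has a centre of codimension at least two on a smooth variety, then its residue field is the function field of a ruled variety.

\begin{proposition}\label{prop:birational}
For $r\geq6$, the map $X_r/G\dashrightarrow\OGb_r$ is birational onto its image.
\end{proposition}

\begin{proof}
The extension $\C(X_r)/\Bbbk$ is finite by Proposition~\ref{prop:residue}. Let $v$ be any valuation of $\C(X_r)$ that extends $v_0$. We claim that $v=\mathrm{ord}_D$.

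The residue field of $v$ is a finite extension of $\C(D)^G$. So $v$ is divisorial, and its residue field is finite over $\C(C^{2r-1}/G)$. By Lemma~\ref{lem:uniruled} it is not the function field of a ruled variety. By Abhyankar's theorem, the centre of $v$ on the smooth projective variety $X_r$ is therefore a prime divisor $E$.

The divisors $E$ and $D$ have the same image in $\OGb_r$, namely the centre of $v_0$. By Lemma~\ref{lem:collision}(1), the limit of $\Lambda$ at a general point of $E$ thus contains $e_1\pm ie_2$. Since this limit is isotropic, the form $w_1\pm iw_2$ vanishes on it. We compare this with the possible choices of $E\neq D$.
\begin{itemize}
\item Suppose that $E$ is none of the $D_{jk}$. As $B_r$ has codimension at least two, a general point of $E$ is a good surface with $L$ very ample. But Lemma~\ref{lem:Lagrangian} gives $\varphi_L(p_1)=\varphi_L(p_2)$, a contradiction.
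\item Suppose that $E=D_{jk}$ with $\{j,k\}\cap\{1,2\}=\emptyset$. The limit is $\C(e_j+ie_k)\oplus\Lambda'$, where $\Lambda'$ comes from a general point of $X_{r-1}$. We get the same contradiction for the very ample bundle $L'$.
\item Suppose that $E=D_{jk}$ with $j\in\{1,2\}$ and $k>2$. The component of $e_1\pm ie_2$ in the plane spanned by $e_j,e_k$ is a non-zero multiple of $e_j$. It does not lie in $\C(e_j+ie_k)$, again a contradiction.
\end{itemize}
This proves the claim.

In characteristic zero, the degree of a finite extension is the sum, over all extensions of a given discrete valuation, of the ramification index times the residue degree. Here there is a single term. By Proposition~\ref{prop:residue}, it equals $1\cdot[\C(D):\C(D)^G]=|G|$. Hence $\Bbbk=\C(X_r)^G$.
\end{proof}

\begin{theorem}\label{thm:generic}
Let $g\geq2$ and $r\geq5$. Then $\Per$ is an immersion at a general point. A general point is alone in its fibre if $r\geq6$, and it is not if $r=5$.
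\end{theorem}

\begin{proof}
At a general point, the differential is injective on odd vectors by Lemmas~\ref{lem:ample} and~\ref{lem:odd}. For a general curve, \eqref{eq:BB} maps onto $H^0(K^2)$; this is Max Noether's theorem for $g\geq3$, and is immediate for $g=2$. An even vector in the kernel is therefore tangent to $X_r$. It vanishes because $\Phi_r$ is generically finite, hence generically unramified.

Let $\Sigma$ correspond to a general point $\xi\in X_r$. The other points of its fibre have the same underlying curve. After reordering their punctures, they are the good points $\xi^*\in X_r$ with $\Phi_r(\xi^*)=\Phi_r(\xi)$. For $r\geq6$, Proposition~\ref{prop:birational} shows that $\Phi_r$ separates $G$-orbits on a dense open set. The image of the complement has dimension less than $2r$, so it misses $\Phi_r(\xi)$. Hence $\xi^*\in G\xi$, and $\Sigma$ is alone in its fibre.

For $r=5$, the variety $\OGb_5$ is unirational, while $X_5/G$ is not uniruled by Lemma~\ref{lem:uniruled}. The dominant map between them thus has degree at least two, and we can find $\xi^*\notin G\xi$. If $\xi$ and $\xi^*$ defined isomorphic surfaces, then $\xi^*$ would be a non-trivial reordering of a point of $G\xi$. A signed permutation other than $\pm1$ would then fix a general Lagrangian in one component of $\OG_5$, and hence all Lagrangians in that component. Every isotropic line is an intersection of such Lagrangians, so this matrix would be scalar, a contradiction.

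Finally, the points that are alone in their fibre form a constructible set. So these statements, proved for a general $\xi$ over a general $C$, hold on a dense open subset of $\M^\circ_{g,2r}$.
\end{proof}

Together with Proposition~\ref{prop:few} and Theorem~\ref{thm:global}, this proves Theorems~\ref{thm:intro2} and~\ref{thm:intro3}.

\section{Hyperelliptic examples}\label{sec:examples}

We finish with two families of examples, which together cover the range $5\leq r\leq2g+2$. In both, $C$ is a curve $y^2=f(x)$ with $f$ squarefree of degree $2g+2$ and $g\geq2$. We write $\iota$ for its involution and $F$ for the divisor of poles of $x$, so that $\dv(dx/y)=(g-1)F$. Every automorphism of $C$ induces a M\"obius transformation of the $x$-line. Recall also that no non-trivial M\"obius transformation preserves a general set of five or more points.

In each example, we apply $\iota$ to some of the punctures and find that the Lagrangian does not change.

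\subsection{Few punctures}

\begin{proposition}\label{prop:ex1}
For $5\leq r\leq g+1$, the map $\Per$ is neither injective nor an immersion.
\end{proposition}

\begin{proof}
Put $k=g+1-r$. Take general polynomials $Q_1,Q_2$ of degree $r$ and $b,c$ of degree $k$, and define
\[
f=(Q_1-Q_2)(Q_1b^2-Q_2c^2),\qquad P_\pm=Q_2c\pm Q_1b,\qquad S_\pm=b\pm c .
\]
Each factor of $f$ is a general member of a pencil without base points, and the two factors are coprime. So $f$ is squarefree. It is also coprime to $Q_1Q_2S_\pm$, and expanding gives
\[
P_\pm^2-f=Q_1Q_2S_\pm^2 .
\]
Let $R_\pm$ and $E_\pm$ be the divisors of points with $y=P_\pm$ over the roots of $Q_1Q_2$ and of $S_\pm$ respectively. Then $\dv(y-P_\pm)=R_\pm+2E_\pm-(g+1)F$. Since $E_\pm+\iota E_\pm\sim kF$, the bundles
\[
L_\pm=\mc{O}\big((r-1)F+\iota E_\pm\big)\qquad\text{satisfy}\qquad L_\pm^2\cong\mc{O}(2gF-2E_\pm)\cong K(R_\pm).
\]
A section of $K\otimes L_\pm^{-1}$ is a polynomial of degree at most $k-1$ that vanishes at the $k$ roots of $S_\pm$, so it is zero. Both surfaces are therefore good, and $H^0(L_\pm)$ is the space of polynomials in $x$ of degree at most $r-1$.

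Let $x_1,\dots,x_{2r}$ be the roots of $Q=Q_1Q_2$. On either surface, $w_j(P)=c_jP(x_j)$ for some non-zero constants $c_j$. Isotropy says that $\sum_jc_j^2P(x_j)=0$ whenever $\deg P\leq2r-2$. This forces $c_j^2$ to be a common multiple of $1/Q'(x_j)$. So the two Lagrangians agree up to signs, and the two surfaces have the same periods.

An isomorphism between the surfaces would preserve the general set $\{x_j\}$, so it would be $1$ or $\iota$. But $R_+$ and $R_-$ coincide over the roots of $Q_1$ and are exchanged by $\iota$ over the roots of $Q_2$, and they contain no Weierstrass point. Hence the surfaces are not isomorphic.

Finally, the image of \eqref{eq:BF} is the space of polynomials of degree at most $g+r-2$. Its dimension $g+r-1$ is smaller than $h^0(K\otimes L_\pm)=2g+r-2$. By Theorem~\ref{thm:variation}, the differential of $\Per$ has an odd kernel.
\end{proof}

\subsection{Many punctures}

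\begin{proposition}\label{prop:ex2}
For $g\geq2$ and $g+2\leq r\leq2g+2$, the map $\Per$ is neither injective nor an immersion.
\end{proposition}

\begin{proof}
Put $m=2g+2-r$ and $n=r-g-1\geq1$, and write $r-2=2b+e$ with $e\in\{0,1\}$. Take general polynomials $B$, $S$, $A_\pm$ of degrees $g+1$, $m$, $n\pm e$. Set
\[
f=B^2-S^2A_+A_-,\qquad u=\frac{y-B}{SA_+}.
\]
Again $f$ is squarefree, as a general member of a pencil without base points. Let $E$ and $E_\pm$ be the divisors of points with $y=B$ over the roots of $S$ and of $A_\pm$. Then
\[
\dv(y-B)=E_++E_-+2E-(g+1)F,\qquad\dv u=E_-+E-\iota E_+-\iota E+eF .
\]
Let $Z_\kappa$ be the divisor of zeros of $y-\kappa B$. For $\kappa=0$ it consists of the $2g+2$ Weierstrass points. So for small $\kappa$, the divisor $R_\kappa=E_-+\iota E_++Z_\kappa$ is reduced of degree $2r$. The form
\[
\eta_\kappa=\frac{S\,dx}{y\,u\,(y-\kappa B)}\qquad\text{satisfies}\qquad\dv\eta_\kappa+R_\kappa=2(\iota E_++\iota E+bF).
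\]
Thus $L=\mc{O}(\iota E_++\iota E+bF)$, with the pairing $(\lambda,\mu)\mapsto\lambda\mu\,\eta_\kappa$, defines a surface $\Sigma_\kappa=(C,R_\kappa,L)$. It is good because $r\geq g$. Its $r$-dimensional space $H^0(L)$ consists of the functions $P_0+uP_1$, where $P_0,P_1$ are polynomials in $x$ of degrees at most $b$ and $b+e$.

We compare $\Sigma_\kappa$ with $\Sigma_{-\kappa}$. For $p\in R_\kappa$, define $p^*\in R_{-\kappa}$ by $p^*=\iota p$ if $p\in Z_\kappa$, and by $p^*=p$ otherwise. Put $c=(1-\kappa)/(1+\kappa)$, and let $\sigma$ be the automorphism $P_0+uP_1\mapsto P_0+cuP_1$ of $H^0(L)$. We claim that
\begin{equation}\label{eq:match}
\Res_{p^*}(\sigma\lambda)^2\eta_{-\kappa}=c\,\Res_p\lambda^2\eta_\kappa\qquad\text{for all }\lambda\in H^0(L)\text{ and }p\in R_\kappa .
\end{equation}
There are three cases.
\begin{itemize}
\item At $p\in E_-$ we have $u=0$ and $y=B$. So $\sigma\lambda=\lambda$ and $\eta_{-\kappa}/\eta_\kappa=c$ at $p$.
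\item At $p\in\iota E_+$, the function $u$ has a simple pole and $y=-B$. So $\sigma$ multiplies the polar part of $\lambda$ by $c$, and $\eta_{-\kappa}/\eta_\kappa=c^{-1}$ at $p$.
\item At $p\in Z_\kappa$ we have $u(p)=c\,u(\iota p)$, so $(\sigma\lambda)(\iota p)=\lambda(p)$. Moreover, $\iota^*\eta_{-\kappa}/\eta_\kappa=u/\iota^*u$ equals $c$ at $p$.
\end{itemize}
This proves \eqref{eq:match}. Now order and orient the punctures continuously in $\kappa$, so that $p$ and $p^*$ have the same label. By \eqref{eq:w}, the odd periods of $\sigma\lambda$ on $\Sigma_{-\kappa}$ are $\pm\sqrt c$ times those of $\lambda$ on $\Sigma_\kappa$. All signs are positive, by continuity from $\kappa=0$. Hence
\[
\Lambda(\Sigma_\kappa)=\Lambda(\Sigma_{-\kappa}).
\]
The periods thus have zero derivative at $\kappa=0$. On the other hand, the points of $Z_\kappa$ move with non-zero velocity, since $y/B$ is a local coordinate at each Weierstrass point. As $g\geq2$, this is a non-zero tangent vector, so $\Per$ is not an immersion at $\Sigma_0$.

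Suppose that $\Sigma_\kappa\cong\Sigma_{-\kappa}$ for all small $\kappa$. Since $\Aut(C)$ is finite, a single automorphism $\gamma$ maps $R_\kappa$ to $R_{-\kappa}$ for infinitely many $\kappa$. The $Z_\kappa$ are disjoint fibres of $y/B$. So $\gamma$ preserves the fixed part $E_-+\iota E_+$, and $\gamma^*(y/B)=-y/B$. The induced M\"obius transformation preserves the function $1-y^2/B^2=S^2A_+A_-/B^2$. It therefore permutes the $2g+2+n$ general roots of $BSA_+A_-$, so it is the identity. Then $\gamma=\iota$, which does not preserve $E_-+\iota E_+$. This contradiction shows that $\Per$ is not injective.
\end{proof}

Propositions~\ref{prop:few}, \ref{prop:ex1} and~\ref{prop:ex2} cover all $r\leq2g+2$. With Theorem~\ref{thm:global}, they complete the proof of Theorem~\ref{thm:intro1}.

\end{document}
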